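\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega^n}
\newcommand{\dom}{{\Omega^n\times\mathbb{R}^n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ivv}{\mathcal{I}_{vv}}
\newcommand{\Ep}{\mathcal{E}_\phi}
\newcommand{\uF}{u_{\mathrm F}}
\newcommand{\uf}{u_{\phi,\rho}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\diam}{diam}

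\begin{document}

\title[Global hypocoercivity of Fokker-Planck-Alignment equations]{A short proof of global hypocoercivity for kinetic Fokker-Planck-Alignment equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shvydkoy's theorem that hydrodynamically dense solutions of the Fokker-Planck-Alignment equation relax exponentially to the Maxwellian. The argument rests on one observation: for a suitable function $a(t)$, the distribution of $x+a(t)v$ solves a heat equation with a drift that is controlled by the entropy dissipation. No Fisher information is differentiated, and no corrector is added to the entropy.

The rate we obtain is proportional to the noise $\sigma$ for small $\sigma$, and the prefactor depends on the initial entropy. The original statement has the rate $\sigma^{1/2}$ and a prefactor independent of the data. Explicit solutions show that it is false in that form and that both corrections are necessary.
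\end{abstract}

\maketitle

\section{Background and Motivation}

In alignment models of collective behavior, such as those of Cucker and Smale \cite{CS} and Motsch and Tadmor \cite{MT}, each agent steers toward an average of the velocities around it. If communication has short range, two groups may circle a periodic domain forever without meeting. Noise breaks up such configurations, and one then expects the flock to approach a Maxwellian that is uniform in space.

We study this question on the torus $\Om=\R^n/\ell\Z^n$ for the Fokker-Planck-Alignment equation introduced by Shvydkoy in \cite{S22},
\begin{equation}\label{e:FPA}
\partial_t f+v\cdot\nabla_x f=\sigma\Delta_v f+\nabla_v\cdot\big((v-\uf)f\big).
\end{equation}
Here $\rho=\int f\dd v$ and $u\rho=\int vf\dd v$. With the notation $g_\phi=g*\phi$, the averaged velocity is
\[
\uf=(\uF)_\phi,\qquad \uF=\frac{(u\rho)_\phi}{\rho_\phi}.
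\]
The communication kernel $\phi\geq0$ is smooth and even (kernels are radial in \cite{S22}), and
\begin{equation}\label{e:kernel}
\int_{\Om}\phi\dd x=1,\qquad \phi(x)\geq c_0>0\quad\text{for } |x|<r_0 .
\end{equation}

For related models, relaxation of data close to a Maxwellian was proved by Duan, Fornasier and Toscani \cite{DFT} and by Choi \cite{Choi}. The first result for large data is that of \cite{S22}. It was extended to other averaging protocols, to weak solutions, and to models with self-propulsion or an ambient fluid in \cite{S24,S25,Ng,ST}. These large-data results rely on Villani's method \cite{V}. One differentiates three information functionals $\mathcal I_{vv},\mathcal I_{xv},\mathcal I_{xx}$ in time, finds cancellations in the alignment terms, estimates $\nabla_x\uf$, and absorbs the remainders into second order dissipations.

For Langevin dynamics in a confining potential, Lu \cite{Lu} recently obtained entropy decay without these functionals, by adding to the entropy a corrector built from the Brenier map. Related space-time inequalities are due to Li and Lu \cite{LL1,LL2}. That approach reaches potentials which ours does not, but it requires the second variation of the Wasserstein distance and a stress estimate for Brenier maps.

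On the flat torus a change of variables is enough. An agent at $(x,v)$ at time $t$, subject to friction alone, would be found at time $T$ at
\begin{equation}\label{e:y}
y=x+(1-e^{t-T})v .
\end{equation}
Transport and friction do not move this predicted position, whereas the noise acts on it directly. Its distribution therefore solves a parabolic equation, and at $t=T$ this distribution is the density $\rho(T)$.

The variable \eqref{e:y} is classical: it is one of the first integrals used to solve the Kramers equation, see Chandrasekhar \cite{Ch}. Its limit $x+v$ is the basis of a coupling of Dietert, Evans and Holding \cite{DEH} for the linear equation on the torus. It is also the coarse-graining map used for overdamped limits by Duong, Lamacz, Peletier and Sharma \cite{DLPS} and by Choi and Tse \cite{CT}. These are the closest precedents for our argument. The step we add is to use the entropy of \eqref{e:y}, with $T$ finite, to bound the entropy of $\rho(T)$ in the presence of the nonlinear force.

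\section{Main results}

By a classical solution we mean a solution $f\geq0$ of \eqref{e:FPA} with $\rho_\phi>0$ that lies in the class of \cite{S22}. That is, $f$ is locally bounded in time in the Sobolev space $H^k_s$ with weight $(1+|v|^2)^{s/2}$, where $k,s$ are large in terms of $n$. We use only the following consequence: $f$ and its $(x,v)$-derivatives of order at most two are continuous and $O((1+|v|)^{-n-4})$, locally uniformly in $t\geq 0$. This justifies the integrations by parts below.

The mass $M=\int f\dd v\dd x$ is conserved. So is the mean velocity $\bar u=M^{-1}\int vf\dd v\dd x$, because $\int\rho\,\uf\dd x=\int\rho_\phi\uF\dd x=\int u\rho\dd x$. The equilibrium and the relative entropy per unit mass are
\[
\mu=\frac{M}{|\Om|}\gamma_\sigma(v-\bar u),\qquad
\gamma_\sigma(v)=\frac{e^{-|v|^2/2\sigma}}{(2\pi\sigma)^{n/2}},\qquad
\cH(t)=\frac1M\int_\dom f\log\frac f\mu\dd v\dd x .
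\]
We write $\cH_0=\cH(0)$ and $\lambda=(2\pi/\ell)^2$.

\begin{definition}[\cite{S22}]
A solution is \emph{uniformly hydrodynamically dense} at scale $r$, with constant $\delta>0$, if
\begin{equation}\label{e:dense}
\int_{B_r(y)}\rho(t,x)\dd x\geq\delta M\qquad\text{for all } y\in\Om,\ t>0 .
\end{equation}
\end{definition}

\begin{theorem}\label{t:main}
Let $\sigma>0$, and let $f$ be a global classical solution of \eqref{e:FPA} that satisfies \eqref{e:dense} for some $r<r_0$. Then for all $t\geq0$,
\begin{equation}\label{e:main}
\cH(t)\leq e^{1-2\nu t}\,\cH_0,\qquad
\|f(t)-\mu\|_{L^1(\dom)}\leq 3M\sqrt{\cH_0}\;e^{-\nu t},
\end{equation}
where
\begin{equation}\label{e:const}
\nu=\frac{\lambda\sigma}{e(2+K)(1+3\lambda\sigma)},\qquad
K=\frac{2N^2|\Om|\,\|\phi\|_\infty^2}{c_0\delta},\qquad
N=\left\lceil\frac{\diam\Om}{r_0-r}\right\rceil .
\end{equation}
In particular, for $\sigma<\sigma_0$ we have $\nu\geq c\sigma$, with $c>0$ depending only on $\delta,r,r_0,\sigma_0,\Om,\phi$.
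\end{theorem}

Let us compare this with Theorem 2.2 of \cite{S22}. (All references to that paper are to the arXiv version of July 2021.) The hypotheses are the same, except that we need no upper bound on $\sigma$. The conclusion stated there is
\begin{equation}\label{e:printed}
\|f(t)-\mu\|_{L^1(\dom)}\leq c_1Me^{-c_2\sigma^{1/2}t},\qquad 0<\sigma<\sigma_0,
\end{equation}
with $c_1,c_2$ depending only on $\delta,r,r_0,\sigma_0,\Om,\phi$. Theorem~\ref{t:main} gives \eqref{e:printed} on every range $0<\sigma_1\leq\sigma<\sigma_0$, with $c_1=3\sqrt{\cH_0}$ and $c_2=c\,\sigma_1^{1/2}$. It does not give \eqref{e:printed} with constants independent of the data and of $\sigma_1$, and that assertion is false.

\begin{proposition}\label{p:sharp}
In each part below the solutions are global, classical, of unit mass, and satisfy \eqref{e:dense} for every $r>0$ with $\delta=|B_r|/(2|\Om|)$.
\begin{itemize}
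\item[(i)] For every kernel, every $\sigma>0$ and every time $t$, there are solutions with $\|f(t)-\mu\|_{L^1}$ arbitrarily close to $2$.
\item[(ii)] Suppose that $\hat\phi(\kappa)=0$ for some $\kappa\in\frac{2\pi}{\ell}\Z^n\setminus\{0\}$, as is the case for the constant kernel. Then for every $\sigma>0$ there is a solution with
\[
\|f(t)-\mu\|_{L^1}=\tfrac1\pi\,e^{-|\kappa|^2\sigma t}\qquad\text{for all } t\geq0 .
\]
\end{itemize}
\end{proposition}

By (i), the prefactor must depend on the data. The Gr\"onwall argument of \cite{S22} in fact produces a prefactor that involves the initial Fisher information as well as $\cH_0$. By (ii), the order $\sigma$ of the rate cannot be improved as $\sigma\to0$, whatever prefactor is allowed.

As in \cite{S22}, there are two situations in which density is automatic.

\begin{corollary}\label{c:auto}
Suppose that $\min\phi>0$, or that $\cH_0\leq\frac18\big(|B_{r_0/2}|/|\Om|\big)^2$. Then a global classical solution satisfies \eqref{e:main}, with $K$ depending only on $\Om$ and $\phi$.
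\end{corollary}

The proof of Theorem~\ref{t:main} starts by splitting $\cH$ into a velocity part and the entropy of $\rho$, as in Desvillettes and Villani \cite{DV}. The Gaussian log-Sobolev inequality bounds the first part, and the heat equation for \eqref{e:y} bounds the second. The density hypothesis shows that the terms appearing in both bounds are dominated by the entropy dissipation. Integrating in time gives $\int_0^\infty\cH\dd t\leq C\cH_0$, which implies exponential decay by the classical argument associated with Datko \cite{Da}.

\section{Entropy and Energy}\label{s:ee}

Replacing $f$ by $M^{-1}f(t,x+t\bar u,v+\bar u)$, we assume from now on that $M=1$ and $\bar u=0$. Define
\[
\xi=v+\sigma\nabla_v\log f,\qquad
\Ivv=\int_\dom|\xi|^2f\dd v\dd x,\qquad
\Ep=\int_{\Om}\rho_\phi|\uF|^2\dd x,
\]
with $\xi=0$ where $f=0$. For a probability density $g$ on $\Om$, put $\cS(g)=\int_{\Om} g\log(|\Om|g)\dd x$.

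We quote three standard inequalities, all of which can be found in \cite[Chapter 5]{BGL}. They are the Csisz\'ar--Kullback inequality, the log-Sobolev inequality on the torus, and the Gaussian log-Sobolev inequality of Gross \cite{G}, applied in $v$ for each fixed $x$:
\begin{gather}
\|f-\mu\|_{L^1}^2\leq2\cH,\label{e:CK}\\
2\lambda\,\cS(g)\leq\int_{\Om}\frac{|\nabla g|^2}{g}\dd x,\label{e:LST}\\
\cH-\cS(\rho)=\int_\dom f\log\frac{f}{\rho\gamma_\sigma}\dd v\dd x\leq\frac1{2\sigma}\Ivv .\label{e:LSG}
\end{gather}

The entropy law below is that of \cite{S22}. We write its right-hand side as a single square.

\begin{lemma}\label{l:law}
For almost every $t$ we have $\sigma\ddt\cH=-\cD$, where
\begin{equation}\label{e:D}
\cD=\Ivv-\Ep=\int_{\Om}D(y)\dd y,\qquad
D(y)=\int_\dom\phi(y-x)\,|\xi(x,v)-\uF(y)|^2f\dd v\dd x .
\end{equation}
Moreover, $\cH$ is non-increasing and $\int_0^\infty\cD\dd t\leq\sigma\cH_0$.
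\end{lemma}

\begin{proof}
Let $E=\int|v|^2f\dd v\dd x$, so that $\sigma\cH=\sigma\int f\log f\dd v\dd x+\frac12E+\mathrm{const}$. Integration by parts gives
\begin{equation}\label{e:two}
\ddt\int_\dom f\log f\dd v\dd x=n-\sigma\int_\dom\frac{|\nabla_vf|^2}{f}\dd v\dd x,\qquad
\frac12\ddt E=n\sigma-E+\int_{\Om}u\rho\cdot\uf\dd x .
\end{equation}
Both identities hold in time-integrated form; see the Appendix if $f$ has zeros. The last integral equals $\int(u\rho)_\phi\cdot\uF\dd x=\Ep$. Since
\[
\Ivv=\sigma^2\int_\dom\frac{|\nabla_vf|^2}{f}\dd v\dd x-2n\sigma+E,
\]
we obtain $\sigma\ddt\cH=-\Ivv+\Ep$. Next, $\int\xi f\dd v=u\rho$, so expanding the square in $D$ gives
\[
\int_{\Om}D\dd y=\Ivv-2\int_{\Om}(u\rho)_\phi\cdot\uF\dd y+\Ep=\Ivv-\Ep .
\]
The last assertion follows from $\cD\geq0$ and $\cH\geq0$.
\end{proof}

\section{Hypocoercivity}

The first lemma contains the whole hypocoercive mechanism. It does not use the density hypothesis.

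\begin{lemma}\label{l:heat}
Let $W(\tau)=\exp\big(-\lambda\sigma\int_0^\tau(1-e^{-s})^2\dd s\big)$. For every $T>0$,
\begin{equation}\label{e:rho}
\cS(\rho(T))\leq W(T)\,\cH_0+\frac1{2\sigma}\int_0^TW(T-t)\,\Ep(t)\dd t .
\end{equation}
\end{lemma}

\begin{proof}
For $0\leq t\leq T$ put $a(t)=1-e^{t-T}$ and
\[
g(t,y)=\int_{\R^n}f(t,y-av,v)\dd v,\qquad
j(t,y)=\int_{\R^n}(\uf f)(t,y-av,v)\dd v .
\]
Thus $g$ is the probability density of $x+av$, and $g(T)=\rho(T)$. Testing \eqref{e:FPA} with $\psi(x+av)$, where $\psi\in C^\infty(\Om)$, we find
\[
\ddt\int_{\Om}\psi g\dd y=\int_\dom\Big[(\dot a+1-a)\,v\cdot\nabla\psi+\sigma a^2\Delta\psi+a\,\uf\cdot\nabla\psi\Big]f\dd v\dd x ,
\]
with the derivatives of $\psi$ evaluated at $x+av$. Since $\dot a+1-a=0$, this says that
\begin{equation}\label{e:heat}
\partial_tg=\sigma a^2\Delta g-a\,\nabla\cdot j .
\end{equation}
By the Cauchy--Schwarz inequality in $v$, followed by Jensen's inequality $|\uf|^2\leq(|\uF|^2)_\phi$,
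\begin{equation}\label{e:j}
\int_{\Om}\frac{|j|^2}{g}\dd y\leq\int_{\Om}\rho\,|\uf|^2\dd x\leq\Ep .
\end{equation}
Young's inequality, \eqref{e:LST} and \eqref{e:j} now give (see the Appendix if $g$ has zeros)
\begin{equation}\label{e:S}
\begin{split}
\ddt\cS(g)&=-\sigma a^2\int_{\Om}\frac{|\nabla g|^2}{g}\dd y+a\int_{\Om}\frac{j\cdot\nabla g}{g}\dd y\\
&\leq-\frac{\sigma a^2}{2}\int_{\Om}\frac{|\nabla g|^2}{g}\dd y+\frac1{2\sigma}\int_{\Om}\frac{|j|^2}{g}\dd y
\;\leq\;-\lambda\sigma a^2\,\cS(g)+\frac1{2\sigma}\Ep .
\end{split}
\end{equation}
Since $\exp\big(-\lambda\sigma\int_t^Ta^2\big)=W(T-t)$, Gr\"onwall's lemma yields \eqref{e:rho} with $\cS(g(0))$ in place of $\cH_0$. Finally, with $h_0=f(0)/\mu$,
\[
|\Om|\,g(0,y)=\int_{\R^n}h_0(y-a(0)v,v)\,\gamma_\sigma(v)\dd v .
\]
Applying Jensen's inequality for $z\log z$ and integrating in $y$, we get $\cS(g(0))\leq\cH_0$.
\end{proof}

Next we bound $\Ep$ by the dissipation. The idea of comparing values of $\uF$ through overlapping communication balls comes from \cite[Section 4]{S22}. The triangle inequality replaces the nonlocal Poincar\'e inequality quoted there.

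\begin{lemma}\label{l:gap}
Under \eqref{e:dense} we have $\Ep\leq K\cD$, and hence $\Ivv\leq(1+K)\cD$.
\end{lemma}

\begin{proof}
Let $|z|\leq r_0-r$. For $x\in B_r(y)$, both $\phi(y-x)$ and $\phi(y+z-x)$ are at least $c_0$. Integrate the inequality
\[
|\uF(y+z)-\uF(y)|^2\leq2|\xi-\uF(y+z)|^2+2|\xi-\uF(y)|^2
\]
against $c_0f\dd v\dd x$ over $B_r(y)\times\R^n$. By \eqref{e:dense},
\[
c_0\delta\,|\uF(y+z)-\uF(y)|^2\leq2D(y+z)+2D(y).
\]
Integrating in $y$ gives $\|\uF(\cdot+z)-\uF\|_{L^2}^2\leq4\cD/(c_0\delta)$. Every $z\in\Om$ is a sum of $N$ vectors of length at most $r_0-r$, so
\[
\|\uF(\cdot+z)-\uF\|_{L^2}^2\leq\frac{4N^2}{c_0\delta}\,\cD\qquad\text{for all } z\in\Om .
\]
The function $\rho_\phi$ is a probability density bounded by $\|\phi\|_\infty$, and $\int\rho_\phi\uF\dd y=\bar u=0$. Therefore
\[
\Ep=\frac12\int_{\Om\times\Om}\rho_\phi(y)\rho_\phi(y+z)\,|\uF(y+z)-\uF(y)|^2\dd y\dd z\leq K\cD .\qedhere
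\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemmas~\ref{l:law} and~\ref{l:gap} give
\begin{equation}\label{e:budget}
\int_0^\infty\Ep\dd t\leq K\sigma\cH_0,\qquad\int_0^\infty\Ivv\dd t\leq(1+K)\sigma\cH_0 .
\end{equation}
Since $(1-e^{-s})^2\geq1-2e^{-s}$, we have $W(\tau)\leq\min\{1,e^{-\lambda\sigma(\tau-2)}\}$. Hence $\|W\|_{L^1(0,\infty)}\leq2+\frac1{\lambda\sigma}$. Now add \eqref{e:LSG} at time $T$ to \eqref{e:rho}, and integrate over $T>0$. By Fubini's theorem and \eqref{e:budget},
\[
\int_0^\infty\cH\dd T\leq\frac{1+K}{2}\,\cH_0+\|W\|_{L^1}\Big(1+\frac K2\Big)\cH_0\leq\Theta\cH_0,\qquad
\Theta=\Big(1+\frac K2\Big)\Big(3+\frac1{\lambda\sigma}\Big).
\]
As $\cH$ is non-increasing, $t\,\cH(t)\leq\Theta\cH_0$, and so $\cH(e\Theta)\leq\cH_0/e$. Every time translate of $f$ satisfies the same hypotheses with the same constants. Iterating, we obtain
\[
\cH(t)\leq e^{-\lfloor t/(e\Theta)\rfloor}\cH_0\leq e^{1-t/(e\Theta)}\cH_0 .
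\]
This is the first bound in \eqref{e:main}, because $2\nu=1/(e\Theta)$. The second follows from \eqref{e:CK} and $\sqrt{2e}<3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:auto}]
If $\min\phi>0$, take $c_0=\min\phi$, $r=2\diam\Om$, $r_0=3\diam\Om$ and $\delta=1$. In the second case, \eqref{e:CK} and Lemma~\ref{l:law} give
\[
\big\|\rho(t)-|\Om|^{-1}\big\|_{L^1}\leq\sqrt{2\cH_0}\leq\frac{|B_{r_0/2}|}{2|\Om|}.
\]
Hence \eqref{e:dense} holds with $r=r_0/2$ and $\delta=|B_{r_0/2}|/(2|\Om|)$.
\end{proof}

\section{Sharpness}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
(i) Take $f=|\Om|^{-1}\gamma_{\theta(t)}(v)$ with $\theta(t)=\sigma+(\theta_0-\sigma)e^{-2t}$. The density is uniform and $\uf=0$. Since $\dot\theta=2\sigma-2\theta$, this is a solution of \eqref{e:FPA}. For fixed $t$ we have $\|\gamma_{\theta(t)}-\gamma_\sigma\|_{L^1}\to2$ as $\theta_0\to\infty$.

(ii) Take $f=h\mu$, where
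\[
h=1+\tfrac12e^{-|\kappa|^2\sigma t}\cos\big(\kappa\cdot(x-v)\big).
\]
Then $M=1$, $\bar u=0$ and $\rho\geq1/(2|\Om|)$. The momentum $u\rho$ is a multiple of $\sin(\kappa\cdot x)$, so $(u\rho)_\phi=0$ and $\uf=0$. Equation \eqref{e:FPA} therefore reduces to
\[
\partial_th+v\cdot(\nabla_x+\nabla_v)h=\sigma\Delta_vh .
\]
This holds because $h$ is a function of $t$ and $x-v$ that solves the heat equation. Finally, the mean of $|\cos|$ is $2/\pi$, which gives the stated value of $\|f(t)-\mu\|_{L^1}$.
\end{proof}

\begin{remark}
The time scale $1/\sigma$ is not special to kernels with a vanishing Fourier coefficient. For any solution as in Theorem~\ref{t:main}, normalized as in Section~\ref{s:ee}, and any $\psi\in C^1(\Om)$, we have $\ddt\int\psi\rho\dd x=\int\nabla\psi\cdot\xi f\dd v\dd x$. By \eqref{e:budget},
\[
\Big|\int_{\Om}\psi\,(\rho(t)-\rho(0))\dd x\Big|\leq\|\nabla\psi\|_\infty\sqrt{(1+K)\cH_0\,\sigma t}.
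\]
For data $\rho_0(x)\gamma_\sigma(v)$, the entropy $\cH_0=\cS(\rho_0)$ does not depend on $\sigma$. The density then barely moves while $\sigma t\ll1$.
\end{remark}

\begin{remark}
One source of the exponent $\sigma^{1/2}$ in \eqref{e:printed} is the evaluation of the term $II$ in the proof of \cite[Lemma 4.2]{S22}. The factor $\sigma^{-1}$ in the commutator $[\nabla_v,A^*A]=\sigma^{-1}\nabla_v$ is dropped there. Restoring it changes the term $-\sigma\mathcal I_{xv}$ in that lemma to $-\mathcal I_{xv}$.
\end{remark}

\section{Appendix: Zeros of the distributions}

We justify the two computations that involve a logarithm, without assuming strict positivity.

For the first identity in \eqref{e:two}, let $\beta(z)=z\log(z+\varepsilon)$ with $\varepsilon>0$. Integration by parts gives
\[
\ddt\int_\dom\beta(f)\dd v\dd x=n\int_\dom\frac{f^2}{f+\varepsilon}\dd v\dd x-\sigma\int_\dom\frac{f+2\varepsilon}{(f+\varepsilon)^2}\,|\nabla_vf|^2\dd v\dd x .
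\]
Integrate in time and let $\varepsilon\downarrow0$. The weight in the last integral increases to $1/f$, and $\nabla_vf=0$ wherever $f=0$, so monotone convergence applies to it. The other terms converge by dominated convergence. This proves the identity in integrated form. It also shows that $\Ivv$ is locally integrable in time and that $\cH$ is locally absolutely continuous.

In Lemma~\ref{l:heat}, the decay of $f$ makes $g$ of class $C^1$ in $t$ and $C^2$ in $y$, and $j$ of class $C^1$ in $y$. We have $j=0$ wherever $g=0$, and we read $|j|^2/g$ as $0$ there. For $0<\varepsilon<1$, the pair
\[
g_\varepsilon=(1-\varepsilon)g+\varepsilon/|\Om|,\qquad j_\varepsilon=(1-\varepsilon)j
\]
also satisfies \eqref{e:heat} and \eqref{e:j}, and $g_\varepsilon$ is a positive probability density. Apply \eqref{e:S} and Gr\"onwall's lemma to this pair, and then let $\varepsilon\downarrow0$.

\end{document}
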